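\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\w}{\mathfrak w}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bO}{\mathbf O}
\newcommand{\U}{\mathrm U}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\WF}{WF}

\begin{document}
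\title[Discretely decomposable restrictions]{Discretely decomposable restrictions of tempered representations of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 22E35, 17B08}
\keywords{Branching law, discrete decomposability, wave front set, Casselman's criterion}

\begin{abstract}
We determine how large a simple $p$-adic group can be if one of its tempered representations restricts discretely to a proper noncompact reductive subgroup. In rank at least three, the group must be orthogonal, symplectic, unitary, quaternionic hermitian or quaternionic skew-hermitian, on a space of dimension at most $13$, $8$, $9$, $7$ or $11$ respectively. Each bound is attained by a supercuspidal representation. In particular, continuous spectrum always occurs in rank at least seven, and seven is optimal.
\end{abstract}
\maketitle

\section{Introduction}
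Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ arbitrary. Let $G$ be the group of $F$-points of a connected almost $F$-simple group, and let $H$ be the group of $F$-points of a proper connected reductive $F$-subgroup. Assume that $H$ is not compact. The restriction to $H$ of an irreducible unitary representation of $G$ is \emph{discretely decomposable} if it is a Hilbert direct sum of irreducible representations. Otherwise, it has \emph{continuous spectrum}.

Over $\mathbb R$, holomorphic discrete series give discretely decomposable restrictions of tempered representations in arbitrarily large rank. We show that nothing of the kind exists over $F$, and we find the exact point at which the phenomenon stops in each family of isometry groups.

Up to isogeny, $G$ is obtained by restriction of scalars from an absolutely almost simple group $G'$ over a finite extension $E$ of $F$. Rank will always mean relative rank. By the classification \cite{Tits}, a group of rank at least three falls under one of three cases:
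\begin{enumerate}
\item The linear case: $G'=\SL_m(D)$, with $D$ a central division algebra and $m\geq4$.
\item The classical case: $G'$ is attached to an $\epsilon$-hermitian space $V$.
\item The exceptional case: $G'$ has type $F_4$, $E_6$, $E_7$ or $E_8$ and rank at least four.
\end{enumerate}

For real groups, the general theory of discretely decomposable restrictions is due to Kobayashi \cite{Kob}. The case of discrete series was studied by Gross--Wallach \cite{GW} and Duflo--Vargas \cite{DV}, and Kobayashi--Oshima \cite{KO} classified the modules $A_{\mathfrak q}(\lambda)$ that restrict discretely to a symmetric subgroup. Kitagawa \cite{Kit} has recently given a criterion, for all reductive subgroups, in terms of wave front sets. Over $F$, restrictions are well understood for particular pairs, such as $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$ \cite{BZ,CS} and the Gan--Gross--Prasad pairs \cite{WalGP,BP}. We know of no earlier result on the existence of discretely decomposable restrictions that covers all reductive subgroups.

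To state the main theorem, we attach an integer $b(V)$ to each type of $\epsilon$-hermitian space. In the table, $u$ and $u'$ are the largest dimensions of anisotropic $\epsilon$-hermitian and $(-\epsilon)$-hermitian spaces.
\begin{center}
\begin{tabular}{l|ccc}
type of $V$ & $u$ & $u'$ & $b(V)$\\ \hline
orthogonal & 4 & 0 & 13\\
symplectic & 0 & 4 & 8\\
unitary & 2 & 2 & 9\\
quaternionic hermitian & 1 & 3 & 7\\
quaternionic skew-hermitian & 3 & 1 & 11
\end{tabular}
\end{center}
Outside the symplectic type, $b(V)=4u+2u'-3$. We call $G$ \emph{large} if we are in the linear case, in the exceptional case, or in the classical case with $\dim V>b(V)$.

\begin{thm*}[Theorems \ref{main} and \ref{sharp}]
If $G$ is large, then every irreducible tempered representation of $G$ has continuous spectrum on every proper noncompact connected reductive subgroup. For each of the five types in the table, there are a space $V$ of dimension $b(V)$ and a supercuspidal representation of the associated group whose restriction to such a subgroup is a direct sum of supercuspidal representations.
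\end{thm*}

\begin{rmk}
Every group of rank at least seven is large. The orthogonal example is a restriction from the split group $\SO_{13}$, of rank six, to the split group $\SO_{12}$. We do not treat groups of rank at most two, and we do not list all of the pairs $(G,H)$ that occur below the bounds.
\end{rmk}

The proof uses Casselman's criterion twice. First, it forces the maximal orbits in the wave front set of a tempered representation to be distinguished. For classical groups this is a theorem of M\oe glin \cite{Moe1}, and for supercuspidal representations it is in \cite{GGS}. We give a proof for all groups, using the deformation of Whittaker models from \cite{GGS}. Second, it shows that matrix coefficients of a discretely decomposable restriction are cusp forms on $H$. This yields a $p$-adic counterpart, for tempered representations, of one direction of Kitagawa's criterion. The characters of compact subgroups used in that step go back to Howe \cite{Howe} and M\oe glin--Waldspurger \cite{MW}. The rest of the argument concerns rational nilpotent orbits, and it is there that the bounds appear.

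Section \ref{sec-not} fixes notation. Section \ref{sec-crit} contains the two results just described, Propositions \ref{dist} and \ref{crit}. In Section \ref{sec-clos}, we find small orbits in the closure of every distinguished orbit of a large group. The main theorem is proved in Section \ref{sec-main}, except for a statement on subalgebras that is postponed to Section \ref{sec-wt}. The examples are constructed in Section \ref{sec-theta}.

\section{Notation and conventions}\label{sec-not}
Let $\oo$ be the ring of integers of $F$, with uniformizer $\varpi$ and residue field of order $q$. Fix a character $\psi$ of $F$ that is trivial on $\oo$ but not on $\varpi^{-1}\oo$. Tori and cocharacters are defined over $F$.

Let $\g$ and $\h$ be the Lie algebras of $G$ and $H$, and let $B$ be the Killing form of $\g$ over $F$. We have $\g=\h\oplus\h^\perp$, and $\pr$ denotes the projection to $\h$. The dual of a lattice $\Lambda$ under $B$ is $\Lambda^*$. Fix a maximal split torus $A$ of $H$. It is nontrivial, since $H$ is not compact. A nilpotent element of $\g$ is \emph{distinguished} if no nontrivial cocharacter of $G$ fixes it.

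The nonzero weight spaces of a nontrivial cocharacter generate a nonzero ideal of $\g$. Since $\g$ is simple and $\h\neq\g$, it follows that
\begin{equation}\label{faithful}
\text{no nontrivial cocharacter of $H$ acts trivially on $\h^\perp$.}
\end{equation}
Note that $\g$ is a Lie algebra over $E$, whereas $\h$ need only be an $F$-subalgebra. Absolute types and geometric orbits refer to $G'$ over an algebraic closure of $E$.

\subsection{The classical case}
Here $D$ is $E$, a quadratic extension of $E$, or the quaternion division algebra, with its standard involution $*$. The space $V$ is a right $D$-vector space with a nondegenerate form satisfying $\ip{xa}{yb}=a^*\ip xy b$ and $\ip yx=\epsilon\ip xy^*$. Its dimension is taken over $D$, and its isometry group is $\U(V)$. For $x,y\in V$, define a skew-adjoint endomorphism by
\[
(x\wedge y)(v)=x\ip yv-\epsilon\, y\ip xv .
\]
If $\dim V>b(V)$, then the Witt index $r$ is at least $4$, and at least $5$ in the orthogonal type. In the linear case we put $V=D^m$.

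\subsection{The exceptional case}\label{sec-exc}
The relative root system has type $F_4$, $E_6$, $E_7$ or $E_8$, and long root spaces are lines over $E$. Let $\theta$ be the highest root, $\delta$ the simple root that is not orthogonal to $\theta$, and $\delta'$ the simple root adjacent to $\delta$. Grade $\g=\bigoplus_{|i|\leq3}\g[i]$ by the coefficient of $\delta'$. Then $\g[3]=\g_\theta\oplus\g_{\theta-\delta}$, and the coroot $\delta^\vee$ acts trivially on $J=\g[2]$.

Let $\bO_1,\bO_2,\bO_3$ be the geometric orbits $A_1$, $2A_1$, $3A_1$. Here $3A_1$ means $(3A_1)'$ in type $E_7$, and in type $F_4$ we mean $A_1$, $\widetilde A_1$, $A_1+\widetilde A_1$. We use the following facts from the tables in \cite[Ch.~13]{Carter} and \cite[Ch.~8]{CM}.
\begin{itemize}
\item[(T1)] The Dynkin grading of $\bO_3$ is $\g[i]$, and that of the orbit $A_2$ is given by $2\theta^\vee$. The boundary of $A_2$ is $\overline{\bO}_3=\{0\}\cup\bO_1\cup\bO_2\cup\bO_3$.
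\item[(T2)] Every orbit outside $\overline\bO_3$ has $\bO_3$ in its closure, except for $(3A_1)''$ in type $E_7$. That orbit has boundary $\overline\bO_2$ and reductive centralizer of type $F_4$.
\item[(T3)] The nonzero orbits with $(\ad e)^3=0$ are $\bO_1$, $\bO_2$ and $(3A_1)''$. The parts of degree two in their Dynkin gradings are a line, the vector representation of a spin group in dimension at least $7$, and the Albert algebra.
\item[(T4)] In type $E$, the centralizer of a point of $\bO_3$ in the simply connected group is connected, with simply connected semisimple reductive part.
\end{itemize}

\section{Wave front sets and a criterion for continuous spectrum}\label{sec-crit}
In this section, $G$ may be any connected semisimple group, and $H$ any connected reductive subgroup satisfying \eqref{faithful}. Let $\pi$ be an irreducible tempered representation of $G$.

\subsection{Maximal orbits}
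Use $\psi\circ B$ to define Fourier transforms. Near $0$, the pullback of the character of $\pi$ by $\exp$ equals $\sum_\cO c_\cO\widehat\mu_\cO$, where $\mu_\cO$ is the invariant measure on the nilpotent $G$-orbit $\cO$ \cite{HC}. The wave front set $\WF(\pi)$ is the union of the closures, in the $p$-adic topology, of the orbits with $c_\cO\neq0$. Such an orbit is \emph{maximal} if it lies in the closure of no other.

\begin{thm}[{M\oe glin--Waldspurger \cite[I.16--17]{MW}, Varma \cite{Var}}]\label{MW}
Let $f$ lie in a maximal orbit. Let $\g=\bigoplus\g_i$ be the grading of a cocharacter such that $f\in\g_{-2}$, and let $\mathfrak m\subset\g_1$ be maximal isotropic for $B(f,[\cdot,\cdot])$. The coinvariants of $\pi$ for the character $\psi(B(f,\log\cdot))$ of $\exp(\mathfrak m\oplus\g_{\geq2})$ have a finite nonzero dimension that depends only on the orbit.
\end{thm}

\begin{prop}\label{dist}
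The maximal orbits of $\pi$ are distinguished.
\end{prop}

\begin{proof}
Let $f$ lie in a maximal orbit, and let $\lambda$ be a cocharacter that fixes $f$. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ fixed by $\lambda$. Let $\g(i,j)$ be the space of weight $i$ for $h$ and weight $j$ for $\lambda$. The form $\omega=B(f,[\cdot,\cdot])$ pairs $\g(i,j)$ with $\g(2-i,-j)$. Its radical is the centralizer $\g^f$, which lies in degrees $i\leq0$. Fix a Lagrangian subspace $\mathfrak m$ of $\g(1,0)$.

For $t\in\mathbb R$, let $W_t$ be the coinvariants of $\pi$ for the character $\psi(B(f,\log\cdot))$ of the group with Lie algebra
\[
\mathfrak m\oplus\bigoplus_{i+tj>1}\g(i,j).
\]
The group $F^\times$ acts on $W_t$ through $\lambda$. The space $W_t$ changes only at finitely many values of $t$. By Theorem \ref{MW}, applied to $h+k\,d\lambda$ for $k=0$ and for large $|k|$, the four spaces $W_{0\pm}$ and $W_{\pm\infty}$ have the same finite nonzero dimension.

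Fix $t$. Let $\w^\pm$ be the sum of the $\g(i,j)$ with $i+tj=1$ and $\pm j>0$. The operators $\exp w$, for $w\in\w^+\oplus\w^-$, act on $W_t$ and satisfy the Heisenberg relations for $\psi\circ\omega$. The subspaces $\w^\pm$ are isotropic, and the one-sided limit $W_{t\pm}$ is the space of $\w^\pm$-coinvariants of $W_t$. Put $\mathfrak x=\w^+/(\w^+\cap\g^f)$.

Suppose that $t\geq0$. Then $\w^-\cap\g^f=0$, so $\omega$ puts $\w^-$ and $\mathfrak x$ in duality. Let $M$ be the coinvariants of $W_t$ under $\w^+\cap\g^f$. By the Stone--von Neumann theorem, the map $v\mapsto(w\mapsto[\exp(w)v])$ identifies $M$ with $C_c^\infty(\mathfrak x,M_{\w^-})$. Integration over $\mathfrak x$ then identifies $W_{t+}$ with $M_{\w^-}\otimes|\det(\lambda\mid\mathfrak x)|$. We obtain an equivariant surjection
\[
W_{t-}\otimes|\det(\lambda\mid\mathfrak x)|\longrightarrow W_{t+}.
\]
For $t\leq0$, exchanging $\w^+$ and $\w^-$ gives a surjection in the opposite direction. By the equality of dimensions, all of these maps are bijective. Each $\g(i,j)$ with $j>0$ occurs in $\w^+$ for exactly one $t$. Therefore
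\[
W_{+\infty}\cong W_{-\infty}\otimes|\cdot|^{d-d_f},
\]
where $d$ and $d_f$ are the sums of the positive weights of $\lambda$ on $\g$ and on $\g^f$.

Now $W_{\pm\infty}$ is a quotient of the unnormalized Jacquet module of $\pi$ along the parabolic subgroup defined by $\lambda^{\pm1}$. By Casselman's criterion for temperedness \cite[III.2.2]{Wal}, the eigenvalues of $\lambda(\varpi)$ have absolute value at most $q^{-d/2}$ on $W_{+\infty}$, and at least $q^{d/2}$ on $W_{-\infty}$. Hence $d_f=0$. The nilpotent operator $\ad f$ has a kernel on every nonzero weight space of $\lambda$, so $\lambda$ is trivial.
\end{proof}

\subsection{Cusp forms}
\begin{lem}\label{cusp}
Suppose that $\pi|_H$ is discretely decomposable. Then $H$ has compact centre, and $\int_N\ip{\pi(n)v}{v}\,dn=0$ for every smooth vector $v$ and the unipotent radical $N$ of every proper parabolic subgroup of $H$.
\end{lem}

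\begin{proof}
For a cocharacter $\mu$ of $A$, let $\rho_\g(\mu)$ and $\rho_\h(\mu)$ be the half-sums of its positive weights on $\g$ and $\h$. The weights of $A$ on $\h^\perp$ are stable under $-1$, so \eqref{faithful} gives $\rho_\g(\mu)-\rho_\h(\mu)\geq c\|\mu\|$ for some $c>0$. By the Cartan decomposition, $H$ is covered by the sets $C\mu(\varpi)C$, for a fixed compact set $C$. Such a set has volume $O(q^{2\rho_\h(\mu)})$. On it, a smooth matrix coefficient of $\pi$ is bounded by $q^{-\rho_\g(\mu)}$ times a polynomial in $\|\mu\|$ \cite[II.1.1, III.2]{Wal}. Thus these coefficients lie in $L^2(H)$.

A smooth vector therefore generates a subrepresentation of the regular representation of $H$ \cite[13.8.6]{Dix}. It follows that every irreducible summand of $\pi|_H$ embeds in $L^2(H)$, and in particular that the centre of $H$ is compact. Only finitely many discrete series have a nonzero vector fixed by a given compact open subgroup \cite[VIII.1.2]{Wal}. So the coefficient of $v$ is a finite sum of smooth coefficients of discrete series $\sigma$ of $H$.

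For such a $\sigma$, the form $\int_N\ip{\sigma(n)x}{y}\,dn$ converges absolutely \cite[II.4.5, III.1.2]{Wal}. It descends to a form on the normalized Jacquet module that is invariant under the Levi subgroup. By Casselman's criterion \cite[III.1.1]{Wal}, a central element of the Levi subgroup that contracts $N$ has all of its eigenvalues on this module inside the open unit disc. Hence the form is zero.
\end{proof}

\subsection{The criterion}
Let $\lambda$ be a cocharacter of $H$, and put $a=d\lambda(1)$. Write $\h=\n\oplus\lv\oplus\bar\n$ for the decomposition into positive, zero and negative weights, and $Y_+$ for the $\n$-component of $Y\in\h$. Let $N=\exp\n$.

\begin{lem}\label{kappa}
There are an open neighbourhood $\cU$ of $a$ in $\h$ and an analytic map $\kappa:\cU\to N$ with the following properties.
\begin{enumerate}
\item If $n\in N$ and $\zeta,\Ad(n)\zeta\in\cU$, then $\kappa(\Ad(n)\zeta)=n\kappa(\zeta)$.
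\item If $\eta\in\cU\cap\lv$, then $\ad\eta$ is invertible on $\n\oplus\bar\n$, and $\kappa(\eta)=1$. The differential of $\log\kappa$ at $\eta$ sends $Y$ to the element $Z\in\n$ with $[Z,\eta]=Y_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\bar{\mathfrak p}=\lv\oplus\bar\n$. The map $N\times\bar{\mathfrak p}\to\h$, $(n,\zeta)\mapsto\Ad(n)\zeta$, is a local isomorphism at $(1,a)$. Let $\kappa$ be the first component of its local inverse. Then (2) holds.

For $\zeta$ near $a$, let $\mathfrak q(\zeta)$ be the sum of the generalized eigenspaces of $\ad\zeta$ on $\h$ for the eigenvalues close to the nonpositive weights of $\lambda$. If $\zeta\in\bar{\mathfrak p}$, then $\mathfrak q(\zeta)=\bar{\mathfrak p}$. In general, therefore, $\mathfrak q(\zeta)=\Ad(\kappa(\zeta))\bar{\mathfrak p}$. This gives (1), since $\mathfrak q$ is equivariant and $\bar{\mathfrak p}$ has trivial stabilizer in $N$.
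\end{proof}

\begin{prop}\label{crit}
If $\WF(\pi)\cap\h^\perp$ contains a nonzero $A$-weight vector $X$ of nonzero weight $\gamma$, then $\pi|_H$ has continuous spectrum.
\end{prop}

\begin{proof}
By Lemma \ref{cusp}, we may assume that $H$ has compact centre. Let $\lambda$ be a cocharacter of $A$ that corresponds under $B$ to a positive multiple of $\gamma$, and use the notation of Lemma \ref{kappa}. Then $N\neq1$. We will find a smooth vector $v$ with $\int_N\ip{\pi(n)v}v\,dn\neq0$.

\emph{Step 1: a point of a maximal orbit.} We claim that $a\in\pr[\g,X]$. The orthogonal complement of $\pr[\g,X]$ in $\h$ is the centralizer $\h^X$, which is $A$-stable. It thus suffices to show that $B(a,\cdot)$ vanishes on the Lie algebra of the stabilizer $R$ of $X$ in the centralizer $M$ of $A$ in $H$.

Let $\g_j$ be the weight spaces of $\lambda$. On the Lie algebra of $M$, the form $B(a,\cdot)$ is the differential of the $F$-rational character $\nu=\prod_j\det(\Ad\mid\g_j)^j$. The restriction of $\nu$ to $A$ is a rational multiple of $\gamma$. If $\nu$ were nontrivial on $R^\circ$, it would be nontrivial on a split subtorus of $R^\circ$. Such a torus lies in $A$ and fixes $X$, so it lies in $\ker\gamma$. This proves the claim.

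Choose $Y$ with $\pr[Y,X]=a$. Then $\pr(\Ad(\exp sY)X)=sa+O(s^2)$. Hence $\pr(\WF(\pi))$ meets $F^\times\cdot\Ad(H)(\cU\cap\lv)$, which is open in $\h$ by Lemma \ref{kappa}(2). The union of the maximal orbits is dense in $\WF(\pi)$. After rescaling $\cU$ and the argument of $\kappa$, we find a maximal orbit $\cO$ and a point $\xi\in\cO$ with $\eta=\pr\xi\in\cU\cap\lv$.

\emph{Step 2: an eigenvector.} Put $\omega=B(\xi,[\cdot,\cdot])$. For this form, $\n$ and $\bar\n$ are isotropic, orthogonal to $\lv$, and in perfect duality. Choose mutually dual lattices $\Lambda_+\subset\n$ and $\Lambda_-\subset\bar\n$. Choose lattices $\Lambda_0\subset\lv$ and $\Lambda_\perp\subset\h^\perp$ so small that $\omega(\Lambda,\Lambda)\subset2\oo$, where
\[
\Lambda_\h=2\Lambda_+\oplus\Lambda_0\oplus\Lambda_-,\qquad \Lambda=\Lambda_\h\oplus\Lambda_\perp .
\]
Let $t\in F^\times$ be sufficiently small. By the Campbell--Hausdorff formula, $K=\exp(t\Lambda)$ is a group, and $\chi(\exp tY)=\psi(t^{-1}B(\xi,Y))$ is a character of $K$.

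By the local character expansion, the $\chi$-eigenspace of $K$ in $\pi$ has dimension $\sum_{\cO'}c_{\cO'}\mu_{\cO'}(t^{-2}(\xi+t\Lambda^*))$. Nilpotent orbits are stable under multiplication by squares. Since $\cO$ is maximal, $\xi+t\Lambda^*$ meets no other orbit with $c_{\cO'}\neq0$. So the dimension is nonzero. In particular, the space $\mathcal E$ of smooth $\chi$-eigenvectors for $K_H=\exp(t\Lambda_\h)$ is nonzero.

We claim that $\mathcal E$ contains a vector $v\neq0$ fixed by $N_0=\exp(t\Lambda_+)$. This is clear if $p$ is odd. In general, let $Z\in\Lambda_+$ and $Z'\in\frac12\Lambda_-$. Both pair integrally with $\Lambda_\h$ under $\omega$, so $\exp tZ$ and $\exp tZ'$ normalize $(K_H,\chi)$ and act on $\mathcal E$. Their commutator acts by $\psi(\omega(Z,Z'))$. The group $N_0$ acts on $\mathcal E$ through $\Lambda_+/2\Lambda_+$, every character of which has the form $\psi(\omega(\cdot,Z'))$. So a suitable $\exp tZ'$ carries an eigenvector of $N_0$ to a fixed vector.

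\emph{Step 3: the integral.} Let $n\in N$ with $\ip{\pi(n)v}v\neq0$. Then $\chi(k)=\chi(n^{-1}kn)$ for all $k\in K_H\cap nK_Hn^{-1}$. Thus $t^{-2}(\eta-\Ad(n)\eta)$ lies in the dual, in $\h$, of $t\Lambda_\h\cap\Ad(n)t\Lambda_\h$. Equivalently,
\[
\Ad(n)(\eta+tY_1)=\eta+tY_2\qquad\text{for some }Y_1,Y_2\in\Lambda_\h^* .
\]
The $\n$-component of $\Lambda_\h^*$ is $[\eta,\Lambda_+]$. By Lemma \ref{kappa}(2), $\log\kappa(\eta+tY_i)$ lies in $t\Lambda_++O(t^2)$, and hence in $t\Lambda_+$. Lemma \ref{kappa}(1) now gives $n\in N_0$. The integral is therefore $\operatorname{vol}(N_0)\|v\|^2\neq0$, and Lemma \ref{cusp} completes the proof.
\end{proof}

\section{Closures of distinguished orbits: The three cases}\label{sec-clos}
In this section $G$ is large and simply connected. Let $e$ be a distinguished nilpotent element, and let $\Omega$ be the closure of its $G$-orbit. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, and let $\g_i$ be the weight spaces of $h$. The first lemma holds for any nilpotent element of any reductive group.

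\begin{lem}\label{degen}
Let $\mu$ be a cocharacter. If $X\in\Omega$ has $\mu$-weights at most $k$, then its component $X_k$ of weight $k$ lies in $\Omega$. Moreover, $\g_{\geq3}\subset\Omega$. If $\mu$ fixes $h$ and $e$ has $\mu$-weights at most $k$, then $e_k+\g_{\geq3}\subset\Omega$.
\end{lem}

\begin{proof}
The set $\Omega$ is stable under multiplication by squares, and $s^{2k}\Ad(\mu(s^{-2}))X$ tends to $X_k$ as $s\to0$. The orbit of $e$ under $\exp\g_{\geq1}$ is $e+\g_{\geq3}$. If $\mu$ fixes $h$, then $s^{2k}\Ad(\mu(s^{-2}))$ maps $\g_{\geq3}$ onto itself, which gives the last statement. Taking $\mu$ trivial and $k=1$ gives $\g_{\geq3}\subset\Omega$.
\end{proof}

\subsection{The linear case}
\begin{prop}\label{lin}
In the linear case, $\Omega$ contains every nilpotent element of rank at most two over $D$.
\end{prop}

\begin{proof}
The element $e$ has a single Jordan block, so its $\mathrm{GL}_m(D)$-orbit is dense in the nilpotent cone. Hence an element $X$ of type $(3,1^{m-3})$ lies in a $\mathrm{GL}_m(D)$-conjugate of $\Omega$. As $m\geq4$, the centralizer of $X$ maps onto $\mathrm{GL}_m(D)/\SL_m(D)$. So $\Omega$ contains all elements of this type, and these are dense among the nilpotent elements of rank at most two.
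\end{proof}

\subsection{The classical case}
As an $\mathfrak{sl}_2$-module, $V=\bigoplus_dM_d\otimes S_d$, where $S_d$ is irreducible of dimension $d$ and $M_d$ is $(-1)^{d-1}\epsilon$-hermitian. The centralizer of the triple in $\U(V)$ is $\prod\U(M_d)$, so every $M_d$ is anisotropic. Thus $\dim M_d\leq u$ for odd $d$, and $\dim M_d\leq u'$ for even $d$.

Orthogonal bases of the $M_d$ split $V$ into an orthogonal sum of \emph{blocks}. A block of size $d$ has a basis $m_i=e^im_0$, $0\leq i<d$, and $\ip{m_i}{m_j}$ is nonzero exactly when $i+j=d-1$.

\begin{lem}\label{vector}
Suppose that $V$ is not symplectic, and let $a=\epsilon a^*$ be nonzero. For a suitable choice of blocks, some block contains a vector $w$ with $\ip ww=\ip w{ew}=0$ and $\ip{ew}{ew}=a$.
\end{lem}

\begin{proof}
Suppose that there is a block of size $d\geq4$. Put $c=\ip{m_0}{m_{d-1}}$ and $w=m_0+m_{d-3}z_2+m_{d-2}z_1+m_{d-1}z_0$. For $k=0,1,2$, the element $\ip w{e^kw}$ is $(-1)^k\epsilon$-symmetric. It equals $cz_k+(-1)^k\epsilon(cz_k)^*$, plus terms that involve only the $z_l$ with $l>k$. We can thus choose $z_2,z_1,z_0$ in turn to obtain the values $-a,0,0$.

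If all blocks have size at most three, then $\dim M_3=u$, since otherwise
\[
\dim V\leq3(u-1)+2u'+u=b(V).
\]
The form $\ip{ew}{ew'}$ on the space of weight $-2$ is then anisotropic of maximal dimension, so it represents $a$. Take $w$ in this space.
\end{proof}

\begin{prop}\label{class}
In the classical case, the following statements hold.
\begin{enumerate}
\item If $x$ is isotropic and $y\in x^\perp$, then $x\wedge y\in\Omega$.
\item If $V$ is not orthogonal, there is $c\in D$ with $c^*\neq\epsilon c$ such that $x_1\wedge x_3+x_2\wedge x_2c\in\Omega$ whenever $x_1,x_2,x_3$ span a totally isotropic subspace.
\item If $V$ is orthogonal, then $x_1\wedge y_1+x_2\wedge y_2\in\Omega$ whenever $x_1,x_2,y_2$ span a totally isotropic subspace orthogonal to $y_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We first pass from $G$ to $\U(V)$. Write $V=P_1\perp\dots\perp P_r\perp V_{\rm an}$, where the $P_i$ are hyperbolic planes. The image of $G$ is normal in $\U(V)$, acts transitively on maximal split tori, and induces all permutations of the $P_i$. Hence $\U(V)$ is the product of this image and $\U(P_r\perp V_{\rm an})$. The closure $\widetilde\Omega$ of the $\U(V)$-orbit of $e$ is a finite union of conjugates of $\Omega$. It follows that an element of $\widetilde\Omega$ lies in $\Omega$ if its image is contained in a sum of $r-1$ hyperbolic planes.

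By density, we may assume that the vectors in each statement are linearly independent. We may also assume that $y$ and $y_1$ are anisotropic, except for $y$ in the symplectic type. The elements in (1), (2) and (3) are then supported on at most $2$, $3$ and $4$ hyperbolic planes, so we may replace $\Omega$ by $\widetilde\Omega$. By Witt's theorem, it is enough to find one element of the required shape for each value $a$ of $\ip yy$ or $\ip{y_1}{y_1}$.

(1) For symplectic $V$, this follows from (2) with $x_2=0$. Otherwise, take $w$ as in Lemma \ref{vector}, and an isotropic vector $x$ in the same block with $\ip xw=1$. Consider the cocharacter with weights $1,-1,0$ on $x$, $w$ and $\{x,w\}^\perp$. The component of $e$ of weight $2$ vanishes, because $\ip w{ew}=0$. Its component of weight $1$ is $x\wedge y$ with $\ip yy=\ip{ew}{ew}=a$. Apply Lemma \ref{degen}.

(2) Since $\dim V>2u'+u$, there is a block of size at least three. Choose a vector $x_1$ of $h$-weight at least $2$. The sum of the positive weight spaces is totally isotropic. Its dimension is at least $(\dim V-u)/3\geq7/3$, and hence at least $3$.

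Suppose that there is a second, independent, vector $x_2$ of weight at least $2$. For any $c$ and any $x_3$ of positive weight, the required element lies in $\g_{\geq3}$, and we are done.

Otherwise, the space of weight $1$ has dimension at least two. On the space of weight $-1$, the form $\ip w{ew'}$ is nondegenerate and not alternating. Choose $w$ with $\ip w{ew}\neq0$, and put $x_2=ew$. The cocharacter with weights $1,-1,0$ on $x_2$, $w$ and $\{x_2,w\}^\perp$ fixes $h$. The component of $e$ of weight $2$ is a nonzero element $x_2\wedge x_2c$. Choose $x_3$ of $h$-weight $1$, independent of $x_2$. Then $x_1\wedge x_3\in\g_{\geq3}$, and Lemma \ref{degen} applies.

(3) All blocks have odd size, and at most four have size one. Suppose that only one block has size $d>1$. Then $d\geq11$. In this block, take $x_1,x_2,y_2$ of weights $d-1,d-3,4$, and take $y_1$ with $\ip{y_1}{y_1}=a$ in the hyperbolic plane of weights $\pm2$. The resulting element lies in $\g_{\geq3}$.

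Otherwise, let $V'$ be the block of Lemma \ref{vector}. The restriction $e''$ of $e$ to $V'^\perp$ is nonzero. Applying the proof of (1) in $\U(V')$ gives $x_1\wedge y_1+e''\in\widetilde\Omega$, where $\ip{y_1}{y_1}=a$. Let $V''$ be the orthogonal complement of $x_1,w,y_1$. The elements $x_2\wedge y_2$ attached to totally isotropic planes in $V''$ span $\mathfrak{so}(V'')$. So $e''$ has a nonzero component of weight $2$ for the cocharacter of some such plane. Apply Lemma \ref{degen} in $\U(V'')$.
\end{proof}

\subsection{The exceptional case}
\begin{prop}\label{exc}
In the exceptional case, $\Omega$ contains every rational point of $\overline\bO_3$.
\end{prop}

\begin{proof}
We work over $E$. First, every rational point of $\overline\bO_3$ is $G$-conjugate into $J$. For $\bO_1$ and $\bO_3$, this follows by making the neutral element dominant. In the same way, a point of $\bO_2$ is conjugate to an anisotropic vector of the quadratic space in (T3). That space has Witt index at least two, so the spin group moves the vector into the sum of the highest and lowest weight spaces. These belong to two orthogonal long roots. The Weyl group is transitive on such pairs, and $J$ contains one.

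It remains to prove that $J\subset\Omega$. Since $\delta^\vee$ fixes $J$, we have $e\notin\overline\bO_3$.

\emph{Type $F_4$.} The group is split, and the lowest root in $J$ is $\alpha_1+2\alpha_2+2\alpha_3$. This root takes a value at least $3$ on the weighted Dynkin diagrams of all orbits outside $\overline\bO_3$, apart from the five below \cite[\S13.1]{Carter}.
\begin{center}
\begin{tabular}{l|ccccc}
orbit & $A_2$ & $\widetilde A_2$ & $A_2+\widetilde A_1$ & $\widetilde A_2+A_1$ & $B_2$\\
diagram & 2000 & 0002 & 0010 & 0101 & 2001\\
reductive centralizer & $A_2$ & $G_2$ & $A_1$ & $A_1$ & $2A_1$
\end{tabular}
\end{center}
In each of these cases, the reductive centralizer of a rational point is isotropic. For $A_2$, it lies in $\Sp_6$, whereas an anisotropic group of type $A_2$ comes from a cubic division algebra and has no nontrivial representation of dimension six. Groups of type $G_2$ are split. In the next two cases, it acts nontrivially on the plane $\g_3$, respectively $\g_5$. For $B_2$, it is the spin group of a hyperplane in a split quadratic space of dimension five. So none of these orbits contains $e$, and $J\subset\g_{\geq3}\subset\Omega$.

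\emph{Type $E$.} Groups of type $F_4$ are split, so (T2) shows that the closure of the geometric orbit $\bO$ of $e$ contains $\bO_3$. Put $\Pi=\g[3]$ and $\Pi'=\Pi\oplus\g_{\theta-\delta-\delta'}$. Then $\Pi'$ is a three-dimensional irreducible module for the group $S\cong\SL_3$ generated by the roots $\delta$ and $\delta'$. Let $\cY$ be the set of $Y\in\Pi^\perp=\bigoplus_{i\geq-2}\g[i]$ whose component in $\g[-2]$ lies in $\bO_3$. It is Zariski open in $\Pi^\perp$, and stable under the parabolic subgroup that normalizes $\Pi$.

The closure $\overline\bO$ meets $\cY$. Every component of $\overline\bO\cap\Pi^\perp$ has dimension at least $\dim\bO-2$. On the other hand, the orbits in the boundary of $\bO$ have dimension at most $\dim\bO-2$, and no nonzero orbit is contained in $\Pi^\perp$. So the boundary meets $\Pi^\perp$ in dimension at most $\dim\bO-3$. Therefore $\bO$ meets $\cY$. As $\bO_3\cap\g[-2]$ is a dense orbit of the Levi subgroup, $\bO$ even meets
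\[
\cY^\circ=\{Y\in\cY:B(Y,\Pi')\neq0\}.
\]

The group $S$ is transitive on nonzero linear forms on $\Pi'$, so $\Ad(S)\cY^\circ$ is Zariski open in $\g$. Rational points are Zariski dense in $G'$, so some $G$-conjugate $Y$ of $e$ lies in this open set. Choose $s\in S(E)$ with $\Ad(s)Y\in\Pi^\perp$. Any two geometric points $s$ with this property differ by an element that normalizes $\Pi$. Hence $\Ad(s)Y\in\cY$.

By Lemma \ref{degen}, $\Omega$ contains a point of $\bO_3$. The first Galois cohomology of a simply connected semisimple group over $E$ is trivial \cite{Kne}. So, by (T4), the rational points of $\bO_3$ form a single $G$-orbit. Those in $J$ are dense in $J$, and $J\subset\Omega$.
\end{proof}

\section{Existence of continuous spectrum: The main theorem}\label{sec-main}
We can now prove the first half of the theorem in the introduction.

\begin{thm}\label{main}
Let $G$ be large, and let $H$ be a proper noncompact connected reductive subgroup. The restriction to $H$ of every irreducible tempered representation $\pi$ of $G$ has continuous spectrum.
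\end{thm}

\begin{proof}
Let $e$ lie in a maximal orbit of $\pi$. By Proposition \ref{dist}, $e$ is distinguished. The closure $\Omega$ of its orbit under the simply connected cover of $G$ is contained in $\WF(\pi)$. By Proposition \ref{weight} below, $\Omega\cap\h^\perp$ contains a nonzero $A$-weight vector of nonzero weight. Apply Proposition \ref{crit}.
\end{proof}

\begin{cor}\label{smooth}
In the setting of Theorem \ref{main}, the smooth representation $\pi|_H$ is not a sum of admissible representations. If $H$ is semisimple, then $\pi|_H$ has a nonzero Jacquet module along a proper parabolic subgroup of $H$, even when $\pi$ is supercuspidal.
\end{cor}

\begin{proof}
An admissible unitarizable representation is a direct sum of irreducible ones, and their closures are irreducible unitary representations. This gives the first statement. A smooth representation of a semisimple group whose proper Jacquet modules vanish is a direct sum of irreducible supercuspidal representations, which gives the second.
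\end{proof}

\begin{cor}
If $G$ is large, then the tensor product of any two irreducible tempered representations of $G$ has continuous spectrum.
\end{cor}

\begin{proof}
By Proposition \ref{dist} and Section \ref{sec-clos}, both wave front sets contain the highest root space. For $X\neq0$ in this space, apply Proposition \ref{crit} to the diagonal subgroup of $G\times G$ and the vector $(X,-X)$.
\end{proof}

\begin{rmk}
It is asserted in \cite{Yu} that the restriction of a supercuspidal representation to a reductive subgroup always decomposes into irreducible representations. By Corollary \ref{smooth}, this cannot hold in the sense of direct sums.
\end{rmk}

\section{Theta lifts: Known results and sharpness of the bounds}\label{sec-theta}
In this section $E=F$. We use repeated theta lifts at first occurrence, a construction employed by M\oe glin \cite{Moe2}, together with a see-saw argument.

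Let $V$ be $\epsilon$-hermitian and let $W$ be $(-\epsilon)$-hermitian. Write $\bar\U(W)$ for the metaplectic group if $W$ is symplectic, and for $\U(W)$ otherwise. There is a smooth Weil representation $\omega_{V,W}$ of $\bar\U(V)\times\bar\U(W)$. It is unique up to twisting by characters, and such twists play no role below. We have $\omega_{V_1\perp V_2,W}\cong\omega_{V_1,W}\otimes\omega_{V_2,W}$, and $\omega_{-V,W}$ is the complex conjugate of $\omega_{V,W}$.

\begin{thm}[{Kudla \cite{Kud}, \cite[Ch.~3, IV.4]{MVW}; Sun--Zhu \cite[Thm.~1.10]{SZ}}]\label{theta}
Let $\sigma$ be an irreducible admissible representation of $\bar\U(W)$.
\begin{enumerate}
\item The representation $(\omega_{V,W}\otimes\sigma)_{\bar\U(W)}$ of $\bar\U(V)$ has finite length.
\item Suppose that $\sigma$ is a supercuspidal quotient of $\omega_{V',W}$, where $V'$ is anisotropic or zero. Let $V^\circ$ be anisotropic of dimension $u$, and let $V$ be the space of dimension $2\dim W+u-\dim V'$ in the Witt class of $V'\perp V^\circ$. Then $\pi\otimes\sigma$ is a quotient of a twist of $\omega_{V,W}$, for some irreducible supercuspidal representation $\pi$ of $\bar\U(V)$.
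\end{enumerate}
\end{thm}

Part (2) combines the conservation relation with the supercuspidality of the first occurrence. By (1), if $V$ is anisotropic, then $\omega_{V,W}$ is a direct sum of representations of $\bar\U(W)$ of finite length.

\begin{thm}\label{sharp}
For each of the five types, there is a space $V$ of dimension $b(V)$ with the following property. The derived group $G$ of $\U(V)^\circ$ has an irreducible supercuspidal representation whose restriction to $H$ is a direct sum of irreducible supercuspidal representations, where:
\begin{enumerate}
\item $H=\Sp_2\times\Sp_6$ in the symplectic type;
\item in the other types, $V=V_1\perp\langle a\rangle$ with $V_1$ a sum of hyperbolic planes, and $H$ is the derived group of $\U(V_1)^\circ$.
\end{enumerate}
\end{thm}

\begin{proof}
Irreducible representations of the isometry groups have finite length on $G$ and $H$, so we may work with the isometry groups. A supercuspidal representation $\pi$ is unitarizable and has compactly supported coefficients. It is therefore enough to show that its restriction is a sum of subrepresentations of finite length.

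(1) Let $W$ be an anisotropic quadratic space of dimension four. Apply Theorem \ref{theta}(2) with $V'=0$ and $\sigma$ trivial. We obtain $\dim V=8$ and a supercuspidal representation $\pi$, which factors through $\Sp(V)$ because $\dim W$ is even. For any decomposition $V=V_1\perp V_2$, the restriction of $\pi$ is a quotient of $\omega_{V_1,W}\otimes\omega_{V_2,W}$. Each factor is a direct sum of representations of finite length.

(2) Write $V^\circ=(-V')\perp\langle a\rangle$, so that $V'$ is anisotropic of dimension $u-1$. Apply Theorem \ref{theta}(2), with the two types exchanged, to the trivial representation of $\U(V')$ and the zero space. We obtain a space $W$ of dimension $2(u-1)+u'$ and a supercuspidal quotient $\sigma$ of $\omega_{V',W}$. A second application gives a supercuspidal representation $\pi$ of $\U(V)$, where
\[
\dim V=2\dim W+u-(u-1)=4u+2u'-3=b(V).
\]
The Witt class of $V$ is that of $\langle a\rangle$, so $V=V_1\perp\langle a\rangle$ with $V_1$ hyperbolic.

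The contragredient $\sigma^\vee$ is the complex conjugate of $\sigma$, so it is a quotient of $\omega_{-V',W}$. Also, $\pi$ is a quotient of $(\omega_{V,W}\otimes\sigma^\vee)_{\bar\U(W)}$. As a representation of $\U(V_1)$, it is therefore a quotient of
\[
(\omega_{V_1,W}\otimes\omega_{\langle a\rangle,W}\otimes\omega_{-V',W})_{\bar\U(W)}\cong(\omega_{V_1,W}\otimes\omega_{V^\circ,W})_{\bar\U(W)} .
\]
Since $V^\circ$ is anisotropic, $\omega_{V^\circ,W}$ is a direct sum of representations of $\bar\U(W)$ of finite length. Theorem \ref{theta}(1) completes the proof.
\end{proof}

\section{Computation of weight vectors in $\h^\perp$}\label{sec-wt}
It remains to prove the statement used in Theorem \ref{main}. Let $G$ be large, and let $\Omega$ be as in Section \ref{sec-clos}.

We use two facts from structure theory. First, if $\gamma$ is a root of $A$ in $\h$, then every nonzero element of $\h_\gamma$ belongs to an $\mathfrak{sl}_2$-triple in $\h$ whose neutral element is the coroot $\gamma^\vee$. This is the graded form of the Jacobson--Morozov theorem. Second, an absolutely almost simple group of rank one over $E$ is isogenous to some $\SL_2(D)$, or has absolute type $A_2$, $A_3$, $C_2$, $C_3$, $D_4$ or $D_5$ \cite{Tits}.

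\begin{prop}\label{weight}
The set $\Omega\cap\h^\perp$ contains a nonzero $A$-weight vector of nonzero weight.
\end{prop}

\begin{proof}
Suppose that it does not. Then every $A$-stable subspace of $\Omega$ on which $A$ has only nonzero weights meets $\h^\perp$ trivially.

\emph{Step 1: a grading.} Let $\beta$ be a weight of $A$ on $\g$ of maximal length for the inner product defined by $B$. Choose a maximal split torus of $G$ containing $A$, and an ordering for which the cocharacter dual to $\beta$ is dominant. The highest root $\theta$ restricts to $\beta$. By Propositions \ref{lin}, \ref{class} and \ref{exc}, its root space lies in $\Omega$. So $\g_\beta\not\subset\h^\perp$, and $\beta$ is a root of $H$.

Let $\g(i)$, $\h(i)$ and $\h^\perp(i)$ be the weight spaces of $\beta^\vee$. By the choice of $\beta$, we have $|i|\leq2$ and $\g(\pm2)=\g_{\pm\beta}$. Every nonzero element of $\h(\pm2)$ has neutral element $\pm\beta^\vee$. By \eqref{faithful},
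\begin{equation}\label{nonzero}
\h^\perp(1)\oplus\h^\perp(2)\neq0,\qquad\text{and hence}\qquad \g(1)\oplus\g(2)\not\subset\Omega .
\end{equation}

\emph{Step 2: the linear and classical cases.} Let $j$ be the highest weight of $\beta^\vee$ on $V$. Suppose first that $V$ is orthogonal and $V(j)$ is a line $xE$. As $x\wedge V(i)\subset\g(i+j)$ and $\g(2)\neq0$, the weights of $V$ are $0$ and $\pm2$. Then $\g(1)=0$ and $\g(2)=x\wedge x^\perp\subset\Omega$, contrary to \eqref{nonzero}. In all other cases $\g(2j)\neq0$, and so $V=V(-1)\oplus V(0)\oplus V(1)$.

Fix $x_1\neq0$ in $V(1)$. Let $L=x_1\wedge V(1)$ in the classical case. In the linear case, let $L$ be the set of elements of $\g(2)$ with image in $x_1D$. The form $B$ is a multiple of the trace form of $V$ over $F$, so the annihilator of $L$ in $\g(-2)$ consists of the elements that kill $x_1$. Nonzero elements of $\h(-2)$ are injective on $V(1)$, so this annihilator meets $\h(-2)$ trivially. Taking annihilators again gives
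\[
\g(2)=L+\h^\perp(2).
\]

Suppose that $\dim V(1)\geq2$, or $\dim V(1)\geq3$ in the orthogonal type. Extend $x_1$ to a basis $(x_i)$ of $V(1)$. In the linear case, let $z\in\g(2)$ have image $x_2D$. In the classical case, let $z=x_2\wedge x_3$ if $V$ is orthogonal, and otherwise let $z=x_2\wedge x_2c$ with $c$ as in Proposition \ref{class}(2). Then $z\notin L$, so $z+L$ contains a nonzero element of $\h^\perp(2)$. But $z+L\subset\Omega$ by Propositions \ref{lin} and \ref{class}, a contradiction.

Thus $\dim V(1)=1$, unless $V$ is orthogonal. In that event $\g(1)\oplus\g(2)\subset\Omega$, by Proposition \ref{lin} or Proposition \ref{class}(1), contrary to \eqref{nonzero}. We are left with the orthogonal type and $\dim V(1)=2$, where $\beta^\vee=\theta^\vee$.

\emph{Step 3: the exceptional case.} The grading $\g(i)$ is the Dynkin grading of one of the orbits in (T3), and all nonzero elements of $\h(2)$ lie in that orbit.

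If the orbit is $\bO_2$, then $\g(2)\subset\overline\bO_2$. So $\g(2)\subset\Omega$ and $\g(2)=\h(2)$. This is impossible, since $\g(2)$ meets $\bO_1$.

If the orbit is $(3A_1)''$, then $\g(2)$ is the split Albert algebra, of dimension $27$ over $E$. The hermitian matrices supported on the first row and column form a subspace of dimension $17$ on which the norm vanishes. This subspace lies in $\overline\bO_2$, so it meets both $\h(2)$ and $\h^\perp(2)$ trivially. Each of these then has dimension at most $10[E:F]$ over $F$, which is impossible.

So the orbit is $\bO_1$, and again $\beta^\vee=\theta^\vee$.

\emph{Step 4: reduction to rank one.} We now treat the two remaining cases together. The space $\g(2)$ is a line over $E$ contained in $\Omega$, so $\g(\pm2)\subset\h$. By \eqref{nonzero}, $\h^\perp(1)\neq0$.

Call $y\in\g(1)$ \emph{degenerate} if $(\ad y)^4=0$. Degenerate elements lie in $\Omega$. In the exceptional case, they lie in the boundary of the orbit $A_2$, so this follows from (T1) and Proposition \ref{exc}. In the orthogonal case, write $y=x_1\wedge y_1+x_2\wedge y_2$ with $x_1,x_2$ a basis of $V(1)$ and $y_i\in V(0)$. If the Gram matrix of $y_1,y_2$ is invertible, then $y$ has two Jordan blocks of size three and is not degenerate. Otherwise, after a change of basis, $y_2$ is orthogonal to $y_1$ and $y_2$, and Proposition \ref{class}(3) applies.

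It follows that every nonzero weight vector $y\in\h^\perp(1)$ is nondegenerate. Since $(\ad y)^4$ maps $\g_{-\beta}$ to $\g_\beta$, the weight of $y$ is $\beta/2$. In particular, $\beta/2$ is a character of $A$.

We claim that $A$ acts on all of $\g(1)$ by $\beta/2$. Every root of $G$ in $\g(1)$ is long or is the midpoint of two long roots in $\g(1)$. If the claim fails, then some long root $\alpha$ in $\g(1)$ does not restrict to $\beta/2$. The root spaces $\g_{\pm\alpha}$ then lie in $\h$. So $\alpha^\vee$ is a cocharacter of $H$ commuting with $A$, and hence a cocharacter of $A$. But its pairing with $\beta/2$ is $\frac12\ip\theta{\alpha^\vee}=\frac12$, which is absurd. As $\g(\pm1)$ generate $\g$, the claim shows that $\dim A=1$.

\emph{Step 5: the rank one case.} The space $\g(1)$ contains a subspace of half its dimension that consists of degenerate elements. In the orthogonal case, take $x_1\wedge V(0)$. In the exceptional case, take the part of positive weight for a generic cocharacter orthogonal to $\theta$. This subspace meets $\h^\perp(1)$ trivially. It also meets $\h(1)$ trivially, because nonzero elements of $\h(1)=\h_{\beta/2}$ have neutral element $2\beta^\vee$ and so are nondegenerate. Hence $\h(1)$ has exactly half the dimension of $\g(1)$.

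The spaces $\h(\pm1)=[\g(\pm2),\h(\mp1)]$ are stable under $E$. Therefore
\begin{equation}\label{half}
\dim_E\h(1)=\begin{cases}\dim V-4\geq10&\text{in the orthogonal case,}\\ 7,\ 10,\ 16\text{ or }28&\text{in the exceptional case.}\end{cases}
\end{equation}
Let $\h_1$ be the subalgebra generated by $\h(\pm1)$ and $\h(\pm2)$. It is the unique isotropic simple ideal of $\h$, and it is an $E$-subalgebra of rank one. Its centroid acts on the $E$-line $\h(2)$, so $\h_1$ is absolutely simple over $E$, and its grading is the one defined by a highest coroot.

Since $\h(1)\neq0$, the algebra $\h_1$ is not $\mathfrak{sl}_2(D)$. For the types $A_2$, $A_3$, $C_2$, $C_3$, $D_4$, $D_5$, the part of degree one has dimension $2$, $4$, $2$, $4$, $8$, $12$. By \eqref{half}, the only possibility is that $V$ is orthogonal of dimension $16$ and $\h_1$ has type $D_5$.

The half-spin representations in type $D_5$ are not self-dual. So, over an algebraic closure, $V$ is the sum of the standard representation and six trivial ones. Then $\h_1V$ is a quadratic space of dimension $10$ over $E$, and $\h_1=\mathfrak{so}(\h_1V)$. This algebra has rank at least three, which is the final contradiction.
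\end{proof}

\end{document}
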